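\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\supp}{\operatorname{supp}}

\title{Disproving Tyrrell's admissible set conjecture for the cap set problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cap set constructions of Edel, of Tyrrell, and of Romera-Paredes et al.\ are built from admissible sets of ternary vectors. An admissible set of length \(m\) and constant weight \(w\) has at most \(\binom mw\) members. Tyrrell conjectured that this bound is attained for all \(m>w>0\), and showed that this would yield cap sets of size \(2.233^n\) in \(\mathbb F_3^n\) for large \(n\). Computer searches have confirmed the conjecture in a number of cases, including \((m,w)=(15,10)\).

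We show that the conjecture is false. For all sufficiently large \(m\), the bound is attained if and only if \(w\le 3\) or \(w=m-1\), and for every other weight a constant proportion of the supports must be omitted. For \(w=m-2\), the maximum is exactly a Tur\'an number. Moreover, the conjecture remains false over every fixed finite alphabet.
\end{abstract}

\section{Introduction}

A \emph{cap set} is a subset of \(\mathbb F_3^n\) in which no three distinct elements sum to zero. Building on the method of Croot, Lev and Pach~\cite{CLP}, Ellenberg and Gijswijt~\cite{EG} proved that every cap set has size \(O(2.756^n)\). In the other direction, Calderbank and Fishburn~\cite{CF} constructed cap sets of size at least \(2.210^n\) for large \(n\). The base was raised to \(2.217\) by Edel~\cite{Edel}, to \(2.218\) by Tyrrell~\cite{Tyrrell}, and to \(2.2202\) by Romera-Paredes et al.~\cite{FunSearch}. The last three results all rest on the following notion.

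For a vector \(x\) of length \(m\), let \(\supp(x)=\{i\in[m]:x_i\ne0\}\). The \emph{weight} of \(x\) is \(|\supp(x)|\), and its \emph{zero set} is \([m]\setminus\supp(x)\). We say that a coordinate \(i\) is a \emph{certificate} for three vectors \(x,y,z\) if
\begin{itemize}
\item exactly two of \(x_i,y_i,z_i\) are zero, or
\item exactly one of \(x_i,y_i,z_i\) is zero, and the other two are different.
\end{itemize}
A set \(S\subseteq\{0,1,2\}^m\) is \emph{admissible} if distinct members have incomparable supports and every three distinct members have a certificate. For \(m>w>0\), let \(a(m,w)\) denote the maximum size of an admissible subset of \(\{0,1,2\}^m\) all of whose members have weight \(w\). Since the supports are distinct, \(a(m,w)\le\binom mw\). We call an admissible set of weight \(w\) \emph{full} if it has \(\binom mw\) members. In~\cite{Edel,Tyrrell}, such a set is denoted by \(I(m,w)\).

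\begin{conj}[Tyrrell~\cite{Tyrrell}]\label{conj:Tyrrell}
For all integers \(m>w>0\), we have \(a(m,w)=\binom mw\).
\end{conj}

Let us recall how this relates to cap sets. Edel~\cite{Edel} found three caps \(A_0,A_1,A_2\subseteq\mathbb F_3^6\), of sizes \(12\), \(112\) and \(112\), such that
\[
        \bigcup_{x\in S}A_{x_1}\times\cdots\times A_{x_m}
\]
is a cap set for every admissible \(S\), the union being disjoint. Hence \(\mathbb F_3^{6m}\) contains a cap set of size \(a(m,w)\,12^{m-w}\,112^{w}\). With \(w=\lfloor 28m/31\rfloor\), Conjecture~\ref{conj:Tyrrell} would therefore give the base \(124^{1/6}=2.233\ldots\).

The conjecture is known for \(w\le3\) and for \(w=m-1\); see~\cite{Edel,Tyrrell}. The remaining evidence is computational. Edel~\cite{Edel} found an \(I(10,5)\), Tyrrell~\cite{Tyrrell} found an \(I(11,7)\) with a SAT solver, and Romera-Paredes et al.~\cite{FunSearch} found an \(I(12,7)\) and an \(I(15,10)\) with their program search method FunSearch.

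We prove that, once \(m\) is large, Conjecture~\ref{conj:Tyrrell} fails for every weight other than the four for which it was known. Write \(t_r(m)\) for the number of edges of the complete \(r\)-partite graph on \(m\) vertices whose parts are as equal as possible.

\begin{theorem}\label{thm:main}
There are absolute constants \(m_0,r\in\mathbb N\) and \(\varepsilon>0\) with the following properties.
\begin{itemize}
\item[\rm (i)] For all \(m\ge m_0\) and \(4\le w\le m-2\),
\[
        a(m,w)\le(1-\varepsilon)\binom mw.
\]
Consequently, for \(m\ge m_0\) and \(0<w<m\), an \(I(m,w)\) exists if and only if \(w\le3\) or \(w=m-1\).
\item[\rm (ii)] For every \(m\ge3\),
\[
        a(m,m-2)=t_r(m).
\]
\end{itemize}
\end{theorem}

Thus, for \(w=m-2\), the conjecture is true up to length \(r\) and false at every greater length. We do not determine \(r\), but the \(I(15,10)\) from~\cite{FunSearch} shows that \(r\ge12\).

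One might hope to repair the conjecture by allowing more nonzero symbols. The definitions of a certificate, an admissible set and a full set make sense word for word in \(\{0,1,\ldots,q\}^m\), and in that setting we speak of \emph{\(q\)-admissible} sets. Our second result shows that no fixed \(q\) is enough.

\begin{theorem}\label{thm:alphabet}
Let \(q\), \(z\) and \(w\) be positive integers.
\begin{itemize}
\item[\rm (i)] Full \(q\)-admissible sets of length \(m\) and weight \(m-z\) exist for all \(m>z\) if and only if \(q\ge z+1\).
\item[\rm (ii)] If full \(q\)-admissible sets of length \(m\) and weight \(w\) exist for all \(m>w\), then \(q>\sqrt w/2\).
\end{itemize}
\end{theorem}

The obstruction behind Theorem~\ref{thm:main}(i) lives on a core of six coordinates. Ramsey's theorem provides a core on which each entry of a vector depends only on its position relative to the zeros. Certificates for triples of nearby supports then force the two nonzero symbols to alternate, and alternation leaves another triple with no certificate. Using Ramsey's theorem to reduce to order-invariant rules is a classical device; see, for example, Yao's work on searching in tables~\cite{Yao}.

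\section{Proofs of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:alphabet}}

In this section, we work with \(q\) nonzero symbols and specialize to \(q=2\) at the end. By Ramsey's theorem~\cite{Ramsey}, for all positive integers \(k\le s\) and \(c\), there is a least integer \(R_k(s;c)\) with the following property: if \(m\ge R_k(s;c)\), then every coloring of \(\binom{[m]}k\) with \(c\) colors admits an \(s\)-set all of whose \(k\)-subsets have the same color.

We first record that admissibility survives restriction.

\begin{fact}\label{fact:restriction}
Let \(S\) be a \(q\)-admissible set of length \(m\) and weight \(w\), and let \([m]=X\sqcup U\sqcup V\). Then
\[
        S[X,U]=\{x|_X:x\in S,\ U\subseteq\supp(x)\subseteq X\cup U\}
\]
is a \(q\)-admissible set of length \(|X|\) and weight \(w-|U|\).
\end{fact}

\begin{proof}
The vectors \(x\) in question have distinct supports which agree outside \(X\). Their restrictions therefore have distinct supports of size \(w-|U|\). Any three of these vectors are all nonzero on \(U\) and all zero on \(V\), so their certificate lies in \(X\).
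\end{proof}

The next two propositions treat vectors with few zero entries and vectors with few nonzero entries, respectively.

\begin{prop}\label{prop:zeros}
Let \(z\ge1\) and \(m\ge R_{z+1}(3z;q^{z+1})\). If there is a full \(q\)-admissible set of length \(m\) and weight \(m-z\), then \(q\ge z+1\).
\end{prop}

\begin{proof}
For \(Z\in\binom{[m]}z\), let \(x^Z\) be the member with zero set \(Z\). Give each set \(T=\{i_0<i_1<\cdots<i_z\}\) the color
\[
        \Big(x^{T\setminus\{i_0\}}_{i_0},\ x^{T\setminus\{i_1\}}_{i_1},\ \ldots,\ x^{T\setminus\{i_z\}}_{i_z}\Big)\in[q]^{z+1}.
\]
By the choice of \(m\), there is a core \(C\subseteq[m]\) of size \(3z\) all of whose \((z+1)\)-subsets have the same color, say \((c_0,\ldots,c_z)\). In other words, for all \(Z\in\binom Cz\) and \(i\in C\setminus Z\),
\begin{equation}\label{eq:zeros}
        x^Z_i=c_{|\{j\in Z:\,j<i\}|}.
\end{equation}
It is enough to prove the following.

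\begin{claim}
The symbols \(c_0,\ldots,c_z\) are pairwise distinct.
\end{claim}

\begin{poc}
Suppose that \(c_s=c_{s+t}\), where \(s\ge0\), \(t\ge1\) and \(s+t\le z\). Split the first \(z+2t\le 3z\) elements of \(C\), from left to right, into blocks
\[
        L,\ P_1,\ P_2,\ P_3,\ L'
        \qquad\text{of sizes}\qquad
        s,\ t,\ t,\ t,\ z-s-t.
\]
For \(j\in[3]\), let \(y^j\) be the member with zero set \(L\cup P_j\cup L'\). These three vectors are distinct. At a coordinate outside \(P_1\cup P_2\cup P_3\), they are either all zero or all nonzero. By~\eqref{eq:zeros}, each of them is constant on each \(P_k\), with the following values:
\[
\begin{array}{c|ccc}
 &P_1&P_2&P_3\\
\hline
y^1&0&c_{s+t}&c_{s+t}\\
y^2&c_s&0&c_{s+t}\\
y^3&c_s&c_s&0
\end{array}
\]
As \(c_s=c_{s+t}\), every column consists of one zero and two equal nonzero entries. So \(y^1,y^2,y^3\) have no certificate, a contradiction.
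\end{poc}

Since \(c_0,\ldots,c_z\in[q]\), the claim gives \(q\ge z+1\).
\end{proof}

\begin{prop}\label{prop:support}
Let \(w\ge1\) and \(m\ge R_w(\lfloor 3w/2\rfloor;q^w)\). If there is a full \(q\)-admissible set of length \(m\) and weight \(w\), then there is a word \(c_1\cdots c_w\in[q]^w\) such that
\begin{equation}\label{eq:repeats}
        \big|\{s\in[w-t]:c_s=c_{s+t}\}\big|<t
        \qquad\text{for every } 1\le t<w.
\end{equation}
\end{prop}

\begin{proof}
Color each \(T\in\binom{[m]}w\) by the word formed by the nonzero entries, read from left to right, of the member with support \(T\). There is a core \(C\) of size \(\lfloor3w/2\rfloor\) all of whose \(w\)-subsets have the same color \(c_1\cdots c_w\).

Suppose that~\eqref{eq:repeats} fails for some \(t\), and choose \(J\subseteq[w-t]\) with \(|J|=t\) and \(c_s=c_{s+t}\) for all \(s\in J\). Then \(2t\le w\), so we may choose a set \(H=\{h_1<\cdots<h_{w+t}\}\subseteq C\). Define
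\[
        P_1=\{h_1,\ldots,h_t\},\qquad
        P_2=\{h_{s+t}:s\in J\},\qquad
        P_3=\{h_{w+1},\ldots,h_{w+t}\}.
\]
These are \(t\)-sets, with \(P_1\) entirely to the left of \(P_2\), and \(P_2\) entirely to the left of \(P_3\). For \(j\in[3]\), let \(y^j\) be the member with support \(H\setminus P_j\). Outside \(P_1\cup P_2\cup P_3\), the three vectors are either all zero or all nonzero. Counting the elements of each support up to a given coordinate, we find the remaining entries:
\[
\begin{array}{c|ccc}
 &h_k\ (1\le k\le t)&h_{s+t}\ (s\in J)&h_k\ (w<k\le w+t)\\
\hline
y^1&0&c_s&c_{k-t}\\
y^2&c_k&0&c_{k-t}\\
y^3&c_k&c_{s+t}&0
\end{array}
\]
Again every column has one zero and two equal nonzero entries. Hence the three distinct members \(y^1,y^2,y^3\) have no certificate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alphabet}]
In (i), the necessity of \(q\ge z+1\) is Proposition~\ref{prop:zeros}. For sufficiency, given \(Z\in\binom{[m]}z\), define
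\[
        x^Z_i=
        \begin{cases}
        0,&i\in Z,\\
        1+|\{j\in Z:j<i\}|,&i\notin Z.
        \end{cases}
\]
All entries are at most \(z+1\), and the supports are incomparable. Take distinct \(Z_1,Z_2,Z_3\in\binom{[m]}z\). A coordinate lying in exactly two of them is a certificate. If there is no such coordinate, then \(Z_j=K\sqcup P_j\), where \(K=Z_1\cap Z_2\cap Z_3\) and the sets \(P_1,P_2,P_3\) are nonempty and pairwise disjoint. We may assume that \(\min P_1<\min P_2<\min P_3\). At \(i=\min P_2\), only \(x^{Z_2}\) vanishes, and
\[
        x^{Z_1}_i-x^{Z_3}_i=|\{j\in P_1:j<i\}|\ge1.
\]
So \(i\) is a certificate.

For (ii), take the word \(c_1\cdots c_w\) given by Proposition~\ref{prop:support}, and suppose that \(w\ge4q^2\). Then \([w]\) contains \(2q\) disjoint intervals of length \(2q\). In each of them, at least \(q\) positions carry a symbol that has already appeared in that interval. Thus there are at least \(2q^2\) pairs of positions with equal symbols at distance at most \(2q-1\). By~\eqref{eq:repeats}, however, the number of such pairs is less than
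\(
        \sum_{t=1}^{2q-1}t=q(2q-1).
\)
This contradiction shows that \(w<4q^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Now let \(q=2\), and put
\[
        N=\max\{R_3(6;8),\,R_4(6;16)\},\qquad m_0=2N,\qquad \varepsilon=\binom N4^{-1}.
\]

\begin{claim}\label{claim:base}
There is no \(I(N,N-2)\) and no \(I(N,4)\).
\end{claim}

\begin{poc}
The first assertion is Proposition~\ref{prop:zeros} with \(z=2\). If an \(I(N,4)\) existed, Proposition~\ref{prop:support} would give a word \(c_1c_2c_3c_4\) on two symbols satisfying~\eqref{eq:repeats}. The case \(t=1\) says that consecutive symbols differ. Then \(c_1=c_3\) and \(c_2=c_4\), which violates the case \(t=2\).
\end{poc}

Let \(m\ge m_0\) and \(4\le w\le m-2\), and let \(S\subseteq\{0,1,2\}^m\) be admissible of weight \(w\). Set \(k=N-2\) if \(w\ge N\), and \(k=4\) otherwise. In both cases,
\[
        0\le w-k\le m-N.
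\]
Choose a partition \([m]=X\sqcup U\sqcup V\) with \(|X|=N\) and \(|U|=w-k\) uniformly at random, and then choose \(T\in\binom Xk\) uniformly at random. By symmetry, \(T\cup U\) is a uniformly random \(w\)-subset of \([m]\). It is therefore the support of a member of \(S\) with probability \(|S|/\binom mw\).

On the other hand, Fact~\ref{fact:restriction} and Claim~\ref{claim:base} show that \(S[X,U]\) is not full, whichever partition was chosen. So at least one choice of \(T\) does not give a support. Since \(N\ge6\), we have \(\binom Nk\le\binom N4\), and hence
\[
        \frac{|S|}{\binom mw}\le1-\binom Nk^{-1}\le1-\varepsilon.
\]
Finally, an \(I(m,m-1)\) exists by Theorem~\ref{thm:alphabet}(i) with \(z=1\). The case \(w\le3\) is verified in Appendix~\ref{appendix}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}

An \(I(3,1)\) exists, while by Proposition~\ref{prop:zeros} there is no \(I(m,m-2)\) with \(m\ge R_3(6;8)\). Let \(r\ge3\) be the largest integer for which an \(I(r,r-2)\) exists. By Fact~\ref{fact:restriction} with \(V=\emptyset\), an \(I(m,m-2)\) exists whenever \(3\le m\le r\). Since \(t_r(m)=\binom m2\) in this range, we may assume that \(m>r\).

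For the upper bound, let \(S\) be admissible of length \(m\) and weight \(m-2\), and regard the zero sets of its members as the edges of a graph on \([m]\). If this graph had a clique \(X\) of size \(r+1\), then \(S[X,[m]\setminus X]\) would be an \(I(r+1,r-1)\), contrary to the choice of \(r\). Tur\'an's theorem~\cite{Turan} states that an \(m\)-vertex graph with no clique of size \(r+1\) has at most \(t_r(m)\) edges. Hence \(|S|\le t_r(m)\).

For the lower bound, we take an \(I(r,r-2)\) as a core and replace each of its zeros by a block carrying a full admissible set with one zero per vector. This is in the spirit of the recursive step in Edel's construction~\cite{Edel}. Write the core as \(\{y^E:E\in\binom{[r]}2\}\), where \(y^E\) has zero set \(E\). Partition \([m]\) into parts \(V_1,\ldots,V_r\) that are as equal as possible. Let \(Z\) be a pair of coordinates from two different parts, and let \(E(Z)\in\binom{[r]}2\) consist of the indices of these parts. For \(j\in[r]\) and \(i\in V_j\), define
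\[
        x^Z_i=
        \begin{cases}
        y^{E(Z)}_j,&Z\cap V_j=\emptyset,\\
        1,&Z\cap V_j=\{u\}\text{ and }i<u,\\
        0,&Z\cap V_j=\{i\},\\
        2,&Z\cap V_j=\{u\}\text{ and }i>u.
        \end{cases}
\]
The zero set of \(x^Z\) is \(Z\), so we obtain \(t_r(m)\) vectors of weight \(m-2\) with incomparable supports. The following proposition completes the proof.

\begin{prop}
Any three distinct vectors \(x^{Z_1},x^{Z_2},x^{Z_3}\) have a certificate.
\end{prop}

\begin{proof}
We may assume that no coordinate lies in exactly two of \(Z_1,Z_2,Z_3\), since such a coordinate is a certificate. Put \(W=Z_1\cup Z_2\cup Z_3\). Each \(Z_k\) meets each part at most once, so \(|W\cap V_j|\le3\) for every \(j\).

Suppose first that \(W\cap V_j=\{u_1<u_2<u_3\}\) for some \(j\). After relabeling, \(Z_k\cap V_j=\{u_k\}\) for \(k\in[3]\). The three entries at \(u_2\) are \(2,0,1\), so \(u_2\) is a certificate.

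Suppose next that \(W\cap V_j=\{u_1<u_2\}\) for some \(j\). Neither point lies in all three zero sets, as otherwise one zero set would contain both. Hence each lies in exactly one of them. After relabeling, \(u_1\in Z_1\), \(u_2\in Z_2\) and \(Z_3\cap V_j=\emptyset\). Then \(x^{Z_3}\) takes a constant value \(c\in\{1,2\}\) on \(V_j\). The entries at \(u_1\) are \(0,1,c\), and those at \(u_2\) are \(2,0,c\). One of these two coordinates is a certificate.

We are left with the case that \(|W\cap V_j|\le1\) for all \(j\). Then the pairs \(E_k=E(Z_k)\) are distinct, so \(y^{E_1},y^{E_2},y^{E_3}\) have a certificate \(j\in[r]\). At least one of these vectors vanishes at \(j\), and thus \(W\cap V_j=\{u\}\) for some \(u\). For each \(k\in[3]\), either \(Z_k\cap V_j=\{u\}\) or \(Z_k\cap V_j=\emptyset\), and in both cases \(x^{Z_k}_u=y^{E_k}_j\). Therefore \(u\) is a certificate.
\end{proof}

\section{Some remarks}

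Our constants come from hypergraph Ramsey numbers and are presumably far from the truth. Applying Fact~\ref{fact:restriction}, with \(U=\emptyset\) and \(|V|=3\), to the \(I(15,10)\) of~\cite{FunSearch} produces an \(I(12,10)\). Thus the constant in Theorem~\ref{thm:main}(ii) satisfies
\[
        12\le r<R_3(6;8).
\]
It would be interesting to determine \(r\), and to find the shortest length at which Conjecture~\ref{conj:Tyrrell} fails.

The loss in Theorem~\ref{thm:main}(i) is only a constant factor. The application to cap sets tolerates any subexponential loss, so our results do not rule out reaching the base \(124^{1/6}\) with admissible sets that are not full. The following weakening of Conjecture~\ref{conj:Tyrrell} would suffice for that purpose, and we have not been able to decide it.

\begin{ques}
Let \(0<\alpha<1\). Is it true that
\(
        a(m,\lfloor\alpha m\rfloor)=2^{-o(m)}\binom m{\lfloor\alpha m\rfloor}
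\)
as \(m\to\infty\)?
\end{ques}

\appendix

\section{Full admissible sets of weight at most three}\label{appendix}

For completeness, we verify the known fact~\cite{Tyrrell} that an \(I(m,w)\) exists whenever \(1\le w\le3\) and \(m>w\).

For each \(T\in\binom{[m]}w\), take the vector with support \(T\) whose nonzero entries, from left to right, are the first \(w\) terms of \(1,2,1\). Consider three distinct supports \(T_1,T_2,T_3\). A coordinate lying in exactly one of them is a certificate, so assume that there is none. Put \(H=T_1\cup T_2\cup T_3\) and \(P_j=H\setminus T_j\). The sets \(P_1,P_2,P_3\) are then pairwise disjoint, and they have the same size \(t\ge1\). Since \(P_2\cup P_3\subseteq T_1\), we have \(2t\le w\le3\), and so \(t=1\).

Write \(P_j=\{p_j\}\), where we may assume that \(p_1<p_2<p_3\). To the left of \(p_2\), the set \(T_3\) has exactly one more element than \(T_1\), namely \(p_1\). Hence the corresponding two vectors have different nonzero entries at \(p_2\), while the vector with support \(T_2\) vanishes there. Thus \(p_2\) is a certificate.

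\end{document}
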